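\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Codimension Two Singular Sets]{Removability of a Codimension Two Singular Set for Solutions of a Yang Mills Higgs Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E15; Secondary 53C07, 35B60}
\keywords{Yang-Mills-Higgs equations, removable singularities, holonomy, Morrey spaces}

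\begin{abstract}
Limits of solutions of the Yang-Mills-Higgs equations are usually defined only off a closed set $\cS$, and one wants to know when a solution extends across such a set. Tao and Tian, for pure Yang-Mills fields, and Smith and Uhlenbeck, for coupled fields, proved an extension theorem when $\cS$ has finite $(n-4)$-dimensional Hausdorff measure and the curvature is small in a scale invariant Morrey space. We gain two dimensions: it is enough that the $(n-2)$-dimensional measure of $\cS$ vanish. This is sharp. The smallness condition on the curvature is weakened as well, and the Higgs field need only have finite energy. For closed sets of capacity zero, which include those of finite $(n-2)$-dimensional measure, we give necessary and sufficient conditions for removability.

The main step is the construction of a gauge in which the connection is bounded pointwise by the Riesz potential of its curvature. Tao and Tian proposed this bound and left it open for nonabelian groups. We also show that small energy cannot replace the scale invariant hypothesis unless something like stationarity is assumed. In each dimension $n\ge6$ there are Yang-Mills connections of arbitrarily small energy, smooth off a plane of codimension four, whose nonremovable singularities have positive $(n-4)$-dimensional measure.
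\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This paper concerns critical points of the energy
\begin{equation}\label{E:energy}
\mathcal{A}(D_A,\Phi)=\int_\Omega e(A,\Phi),\qquad e(A,\Phi)=|F_A|^2+|D_A\Phi|^2+Q(\Phi),
\end{equation}
which are smooth off a relatively closed subset $\cS$ of an open set $\Omega\subset\R^n$, $n\ge3$. The structure group $G$ is a closed subgroup of $O(N)$ with Lie algebra $\mathfrak g$, and matrices carry the Hilbert--Schmidt norm. The connection $A$ lives on an arbitrary principal $G$-bundle $P$ over $\Omega\setminus\cS$, and $|F_A|^2=\sum_{i<j}|F_{ij}|^2$. The Higgs field $\Phi$ is a section of $P\times_GV$, where $V$ is a finite dimensional orthogonal representation of $G$. The potential $Q\colon V\to\R$ is smooth and $G$-invariant, with gradient $Q_\Phi$. As in \cite{SU}, we assume
\begin{equation}\label{E:Q}
Q\ge0,\qquad \langle\Phi,Q_\Phi(\Phi)\rangle\ge-K_1^2 .
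\end{equation}
With $D_A^*$ the formal $L^2$ adjoint, the Euler--Lagrange equations are
\begin{equation}\label{E:EL}
D_A^*F_A=-J(\Phi,D_A\Phi),\qquad 2D_A^*D_A\Phi=-Q_\Phi(\Phi),
\end{equation}
where $\langle J(\Phi,\Psi),\xi\rangle=\langle\Psi,\xi\Phi\rangle$ for $\mathfrak g$-valued one forms $\xi$. A \emph{solution off $\cS$} is a smooth solution of \eqref{E:EL} on $\Omega\setminus\cS$. We write $\upsilon=(F_A,D_A\Phi)$. Constants $C$ depend only on $n$, $G\subset O(N)$ and $V$.

We call $\cS$ \emph{removable at $x_0$} if, for some ball $B$ about $x_0$, there is a smooth section of $P$ over $B\setminus\cS$ in which $A$ and $\Phi$ extend smoothly to $B$.

Our singular sets have capacity zero (Appendix \ref{A:capacity}). Every closed set with $\Hd^{n-2}(\cS)<\infty$ has this property. We first note that no bound on the Higgs field has to be assumed. The computation is the one used for smooth solutions in \cite[Theorem 1]{SU}.

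\begin{theorem}\label{T:higgs}
Let $\cS$ have capacity zero, and let $(A,\Phi)$ be a solution off $\cS$ with $D_A\Phi\in L^2(\Omega)$. Then $|\Phi|$ is locally bounded in $\Omega$.
\end{theorem}

\begin{proof}
Let $v=(1+|\Phi|^2)^{1/2}$. Off $\cS$ we have $|dv|\le|D_A\Phi|$ and
\[
2v\,\triangle v=2|D_A\Phi|^2+\langle\Phi,Q_\Phi(\Phi)\rangle-2|dv|^2\ge-K_1^2,
\]
so $\triangle v\ge-K_1^2/2$. By Lemma \ref{L:capacity}(b), $v\in W^{1,2}_{\rm loc}(\Omega)$. Test the inequality against $\eta_j\phi$, where $0\le\phi\in C_c^\infty(\Omega)$ and $\eta_j$ are the cutoff functions \eqref{E:cutoff}. In the limit, $\int dv\cdot d\phi\le\frac12K_1^2\int\phi$. Thus $v+K_1^2|x|^2/4n$ is subharmonic in $\Omega$, and hence locally bounded above.
\end{proof}

The removal of point singularities in four dimensions is due to Uhlenbeck \cite{U}. Tao and Tian \cite{TT}, completing an argument of Tian \cite{T}, removed closed sets with $\Hd^{n-4}(\cS)<\infty$ from Yang-Mills fields whose curvature is small in the norm
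\begin{equation}\label{E:morrey}
\|F\|_{M_p(\Omega)}=\sup_{x\in\R^n,\ r>0}r^{2-n/p}\|F\|_{L^p(B_r(x)\cap\Omega)}
\end{equation}
with $p=2$. See also Meyer and Rivi\`ere \cite{MR}. Smith and Uhlenbeck \cite[Corollary 4]{SU} proved the corresponding theorem for \eqref{E:EL}, when in addition $\Phi$ is bounded and $D_A\Phi\in M_2$; their name for $M_2$ is $X^2$. Later work treats $\Omega$-Yang-Mills connections, again in codimension four \cite{CW}, the variational class of weak connections in dimension five \cite{CR}, and point singularities of Higgs fields with curved fibers \cite{C}. In codimension two, Sibner and Sibner \cite{SS} showed that limit holonomy is the obstruction to removing a smooth surface from an $SU(2)$ connection of finite energy in dimension four; see also R\aa de \cite{Ra}.

We allow arbitrary closed sets up to codimension two, in every dimension $n\ge3$. The statement closest to those of \cite{TT,SU} is the following.

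\medskip
\noindent\textbf{Corollary \ref{C:morrey}.} \emph{Let $1<p\le n/2$. There is $\epsilon_p=\epsilon_p(n,G,V)>0$ with the following property. If $\Hd^{n-2}(\cS)=0$, and $(A,\Phi)$ is a solution off $\cS$ with $\upsilon\in L^2(\Omega)$ and $\|F_A\|_{M_p(\Omega)}\le\epsilon_p$, then $\cS$ is removable at every point.}
\medskip

This follows from our main result, Theorem \ref{T:main}. It says that a closed set of capacity zero is removable at $x_0$ if and only if three conditions hold on some ball about $x_0$: $\upsilon$ is square integrable, $\int|F_A|\phi^2\le\epsilon\int|d\phi|^2$ for all test functions $\phi$, and $A$ has no holonomy along $\cS$. Section \ref{S:holonomy} defines the last condition and shows that it is automatic when $\Hd^{n-2}(\cS)=0$. In dimension four the smallness condition is automatic too. There, every solution of finite energy extends across every closed set of zero area.

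The heart of the proof is Section \ref{S:gauge}, which does not use the field equations. Assuming that $\|F_A\|_{M_1}$ is small on a cube $\cC$, Theorem \ref{T:gauge} produces a gauge on $\cC\setminus\cS$ in which
\begin{equation}\label{E:riesz}
|A(x)|\le C\int_{\cC}\frac{|F_A(y)|}{|x-y|^{n-1}}\,dy .
\end{equation}
Tao and Tian formulate this bound as a heuristic in \cite[Section 4]{TT}, and say that they do not know how to obtain it for nonabelian $G$. They prove a substitute with a larger kernel. The ideas of working with generic triangles and of averaging gauges one scale at a time are theirs. The new points are a cancellation (Lemma \ref{L:average}) which keeps the errors from compounding between scales, and an arrangement in which $\cS$ enters only through the holonomy of triangles. Recovering a bundle from parallel transports between lattice points is also familiar from lattice gauge theory \cite{L}.

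In Section \ref{S:elliptic} we bound solutions of a first order elliptic inequality. Section \ref{S:application} applies this to $\upsilon$ in the gauge \eqref{E:riesz}. We follow Smith and Uhlenbeck in bounding the curvature before passing to a Coulomb gauge. However, they use a second order inequality for $|\upsilon|$. Cutting off an $L^2$ quantity near $\cS$ costs four dimensions in a second order inequality, and only two in a first order one.

For stationary solutions, small energy implies smallness in $M_2$. Smith and Uhlenbeck point to the need for stationarity as a gap in the theory. In Section \ref{S:example} we show that for $n\ge6$ it cannot simply be dropped, even if $\cS$ is a plane of codimension four (Theorem \ref{T:example}). We do not decide whether it can be dropped when $n=5$, or for solutions which are limits of smooth ones. Han, Li and Wen \cite{HLW} recently showed that weak limits of stationary connections need not be stationary. Their examples are cones in $\R^5$ and do not address small energy.

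The appendices contain the facts we need about Morrey spaces, capacity and Coulomb gauges.

\section{Holonomy Around Triangles}\label{S:holonomy}

For a piecewise smooth loop $\gamma$ in $\Omega\setminus\cS$ with holonomy $h\in G$, put $\ell(\gamma)=|h-I|$. This is independent of the frame, the base point and the orientation, and $\ell(\gamma\gamma')\le\ell(\gamma)+\ell(\gamma')$. If $\Gamma(s,t)=\gamma_s(t)$, $0\le s\le1$, is a piecewise smooth homotopy of loops in $\Omega\setminus\cS$, the standard formula for the variation of holonomy gives
\begin{equation}\label{E:homotopy}
|\ell(\gamma_1)-\ell(\gamma_0)|\le\iint|F_A(\partial_s\Gamma,\partial_t\Gamma)|\,ds\,dt .
\end{equation}

Suppose $\Hd^{n-1}(\cS)=0$, and set $|F_A|=0$ on $\cS$. The projection of $\cS$ to any hyperplane is a null set. Hence for almost every triple of vertices the boundary of the solid triangle $T=[x,y,z]$ misses $\cS$.

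\begin{definition}
The connection $A$ has \emph{no holonomy along $\cS$} in an open set $U\subset\Omega$ if
\begin{equation}\label{E:stokes}
\ell(\partial T)\le\int_T|F_A|\,d\Hd^2
\end{equation}
for almost every $(x,y,z)$ such that $T=[x,y,z]\subset U$.
\end{definition}

By \eqref{E:homotopy}, a connection which extends smoothly across $\cS$ has this property. If $\Hd^{n-2}(\cS)<\infty$, then almost every translate of any given $2$-plane meets $\cS$ in a finite set \cite[2.10.25]{Fe}, and the property can be tested on small circles, in the spirit of \cite{SS}. A related argument for circle bundles appears in \cite{CDS}.

\begin{proposition}\label{P:holonomy}
Let $\Hd^{n-2}(\cS)<\infty$. Suppose that for almost every affine $2$-plane $\Pi$,
\begin{equation}\label{E:limit}
\liminf_{\rho\to0}\ell(\Pi\cap\partial B_\rho(x))=0\qquad\text{for all }x\in\Pi\cap\cS .
\end{equation}
Then $A$ has no holonomy along $\cS$ in $\Omega$. The hypothesis \eqref{E:limit} holds for every $A$ if $\Hd^{n-2}(\cS)=0$, and more generally if $\cS$ is purely $(n-2)$-unrectifiable.
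\end{proposition}

\begin{proof}
Use Fubini's theorem in the variables $(x,y-x,z-x)$. For almost every triple, $\partial T$ misses $\cS$, and the plane of $T$ meets $\cS$ in a finite set and satisfies \eqref{E:limit}. Cut $T$ successively, along lines which miss $\cS$, into convex polygons $T_i$ containing at most one point of $\cS$ each. Subadditivity at each cut gives $\ell(\partial T)\le\sum\ell(\partial T_i)$.

If $T_i$ misses $\cS$, contract $\partial T_i$ radially to an interior point. If $T_i$ contains a point of $\cS$, deform $\partial T_i$ radially to a small circle about that point and use \eqref{E:limit}. In both cases \eqref{E:homotopy} gives $\ell(\partial T_i)\le\int_{T_i}|F_A|$. Summing proves \eqref{E:stokes}.

If $\Hd^{n-2}(\cS)=0$, every orthogonal projection of $\cS$ to an $(n-2)$-plane is null. If $\cS$ is purely unrectifiable, almost every such projection is null, by the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}. In either case almost every $\Pi$ misses $\cS$.
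\end{proof}

\section{A Gauge Bounded by the Riesz Potential of the Curvature}\label{S:gauge}

\begin{theorem}\label{T:gauge}
There are $\epsilon_0>0$ and $C$, depending only on $n$ and $G\subset O(N)$, with the following property. Let $\cC$ be an open cube, and let $\cS\subset\cC$ be relatively closed with $\Hd^{n-1}(\cS)=0$. Let $A$ be a smooth connection on $P\to\cC\setminus\cS$ with no holonomy along $\cS$ in $\cC$, and suppose $\|F_A\|_{M_1(\cC)}\le\epsilon_0$. Then $P$ has a smooth section over $\cC\setminus\cS$ in which \eqref{E:riesz} holds at every point.
\end{theorem}

The statement is scale invariant, so let $\cC=(0,1)^n$. For $k\ge0$ let $\cD_k$ be the set of open dyadic subcubes of side $2^{-k}$, and let $\cD_{-1}=\emptyset$. For $q\in\cD_k$ let $q^*$ be the intersection of $\cC$ with the concentric open cube of twice the side. Fix smooth partitions of unity $\{\phi_q\}_{q\in\cD_k}$ on $\cC$, with $|d\phi_q|\le C2^k$ and with the support of $\phi_q$ in $\cC$ contained in $q^*$. For $x\in\cC$ put
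\[
\cD_k(x)=\{q\in\cD_k:x\in q^*\},\qquad
\cN_k(x)=\cD_{k-1}(x)\cup\cD_k(x)\cup\cD_{k+1}(x).
\]
The number of cubes in $\cN_k(x)$ is bounded in terms of $n$, and they all lie in the convex set $U_k(x)=\cC\cap B_{4\sqrt n\,2^{-k}}(x)$. Define
\[
\delta_k(x)=C_0\,2^{k(n-2)}\int_{U_k(x)}|F_A|,
\]
where $C_0=C_0(n)$ is fixed by the next lemma. Then
\begin{equation}\label{E:delta}
\delta_k(x)\le C\epsilon_0,\qquad
\sum_{k\ge0}2^k\delta_k(x)\le C\int_\cC\frac{|F_A(y)|}{|x-y|^{n-1}}\,dy .
\end{equation}

We first choose a good point in every cube.

\begin{lemma}\label{L:points}
There are points $x_q\in q$, one for each dyadic cube, such that for all $k\ge0$, $x\in\cC$ and $q,q',q''\in\cN_k(x)$, the boundary of $T=[x_q,x_{q'},x_{q''}]$ misses $\cS$ and $\ell(\partial T)\le\delta_k(x)$.
\end{lemma}

\begin{proof}
Call a set $t=\{q,q',q''\}$ of three distinct cubes \emph{linked} if it is contained in some $\cN_k(x)$. Each cube belongs to at most $M=M(n)$ linked triples. On $q\times q'\times q''$ let $h_t(y,y',y'')=\ell(\partial[y,y',y''])$ if this boundary misses $\cS$, and $h_t=\infty$ otherwise. Let $m_t$ be the mean of $h_t$.

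Suppose $t\subset\cN_k(x)$. By \eqref{E:stokes}, $h_t$ is almost everywhere at most $C4^{-k}$ times the average of $|F_A|(ay+a'y'+a''y'')$ over barycentric coordinates $(a,a',a'')$. For fixed coordinates one of them, say $a$, is at least $1/3$. The mean over $y\in q$ is then at most $3^n2^{(k+1)n}\int_{U_k(x)}|F_A|$. Hence
\begin{equation}\label{E:mean}
m_t\le C(n)\,2^{k(n-2)}\int_{U_k(x)}|F_A|\qquad\text{whenever }t\subset\cN_k(x).
\end{equation}

Enumerate the cubes and choose the points one at a time. At each stage, consider the mean of $h_t$ over those of its variables which are still free. When $x_q$ is to be chosen and $q\in t$, the choices which make this mean exceed $2M$ times its previous value fill at most the fraction $1/(2M)$ of $q$, by Chebyshev's inequality. So some choice is acceptable for all linked $t$ containing $q$. Each $t$ is affected three times, and in the end $h_t(x_q,x_{q'},x_{q''})\le(2M)^3m_t<\infty$.

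With \eqref{E:mean}, this proves the lemma for distinct cubes. Any one or two cubes of $\cN_k(x)$ belong to a linked triple, since $\cN_0(x)\subset\cN_1(x)$ and $\cN_k(x)$ has at least three members for $k\ge1$. So if two of the cubes coincide, $\partial T$ still misses $\cS$, and its holonomy is trivial.
\end{proof}

Next we describe how frames are averaged. Let $E=P\times_G\R^N$, and regard the fiber $P_y$ as a subset of the Euclidean space $\Hom(\R^N,E_y)$. This pair is isometric to $G\subset\R^{N\times N}$. So there are $\rho_0>0$ and $L\ge1$, depending only on $G$, such that the nearest point projection $\pr$ onto $P_y$ is smooth within distance $2\rho_0$ of $P_y$, and is $L$-Lipschitz within distance $\rho_0$. It commutes with parallel transport and with right multiplication by $G$. Differentiating the latter property gives
\begin{equation}\label{E:equivariance}
d\pr_u(u\xi)=\pr(u)\,\xi\qquad(\xi\in\mathfrak g).
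\end{equation}

\begin{lemma}\label{L:average}
Let $t_1,\dots,t_m$ be smooth maps from a neighborhood of $x$ to a fixed fiber $P_y$, and let $\phi_i\ge0$ be smooth with $\sum\phi_i=1$. Suppose $|t_i(x)-t_j(x)|\le\delta\le\rho_0$ for all $i,j$. Put $t=\pr(\sum\phi_it_i)$, $\alpha_i=t_i^{-1}dt_i$ and $\bar\alpha=\sum\phi_i\alpha_i$. Then at $x$,
\[
|t-t_i|\le2\delta,\qquad
|t^{-1}dt-\bar\alpha|\le L\delta\Big(\max_{i,j}|\alpha_i-\alpha_j|+\sum_i|d\phi_i|\Big).
\]
\end{lemma}

\begin{proof}
Let $u=\sum\phi_it_i$. Then $|u-t_i|\le\delta$, so $|u-t|\le\delta$, which gives the first bound. Since $\sum d\phi_i=0$ and $\sum\phi_i(\alpha_i-\bar\alpha)=0$,
\[
du=u\bar\alpha+\zeta,\qquad
\zeta=\sum_i(t_i-t_1)\,d\phi_i+\sum_i\phi_i\,(t_i-t_1)(\alpha_i-\bar\alpha).
\]
By \eqref{E:equivariance}, $dt=t\bar\alpha+d\pr_u(\zeta)$. The second bound follows.
\end{proof}

The error involves only the differences $\alpha_i-\alpha_j$, and not the size of $\bar\alpha$. For this reason the errors made at different scales will add rather than multiply.

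\begin{proof}[Proof of Theorem \ref{T:gauge}]
For $q,q'\in\cN_k(x)$ let $\tau_{qq'}$ be parallel transport along the segment from $x_{q'}$ to $x_q$. By Lemma \ref{L:points},
\begin{equation}\label{E:cocycle}
|\tau_{qq'}\tau_{q'q''}s-\tau_{qq''}s|\le\delta_k(x)\qquad(q,q',q''\in\cN_k(x),\ s\in P_{x_{q''}}).
\end{equation}

\emph{Step 1: the induction.} We construct smooth maps $s_q\colon q^*\to P_{x_q}$ such that, with $\alpha_q=s_q^{-1}ds_q$,
\begin{equation}\label{E:induction}
|s_b(x)-\tau_{bb'}s_{b'}(x)|\le L\delta_k(x),\qquad|\alpha_b(x)-\alpha_{b'}(x)|\le2^k
\end{equation}
for all $x\in\cC$ and $b,b'\in\cD_k(x)$. For $k=0$ there is one cube, and we take a constant map. Given the maps at level $k$, define for $q\in\cD_{k+1}$ and $x\in q^*$
\[
s_q(x)=\pr\Big(\sum_{b\in\cD_k(x)}\phi_b(x)\,\tau_{qb}s_b(x)\Big).
\]

Fix $x\in q^*$. Near $x$ only the cubes $b\in\cD_k(x)$ contribute to the sum. Put $t_b=\tau_{qb}s_b$. Since $\tau_{qb}$ is constant, $t_b^{-1}dt_b=\alpha_b$. By \eqref{E:cocycle} and \eqref{E:induction}, $|t_b(x)-t_{b'}(x)|\le(L+1)\delta_k(x)$, which is at most $\rho_0$ if $\epsilon_0$ is small. So $s_q$ is well defined and smooth. With $\bar\alpha_k=\sum_{b\in\cD_k}\phi_b\alpha_b$, Lemma \ref{L:average} gives
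\begin{equation}\label{E:step}
|s_q(x)-\tau_{qb}s_b(x)|\le C_1\delta_k(x),\qquad
|\alpha_q(x)-\bar\alpha_k(x)|\le C_12^k\delta_k(x),
\end{equation}
where $C_1$ depends only on $n$ and $L$. We take $\epsilon_0$ so small that $C_1\delta_k\le1$.

Now let $q,q'\in\cD_{k+1}(x)$. By \eqref{E:step}, $|\alpha_q(x)-\alpha_{q'}(x)|\le2^{k+1}$. Moreover
\[
\tau_{qq'}s_{q'}(x)=\pr\Big(\sum_{b\in\cD_k(x)}\phi_b(x)\,\tau_{qq'}\tau_{q'b}s_b(x)\Big).
\]
Since $q,q',b\in\cN_{k+1}(x)$, this sum differs from the one defining $s_q(x)$ by at most $\delta_{k+1}(x)$. Both sums lie within $\rho_0$ of $P_{x_q}$. Hence $|s_q(x)-\tau_{qq'}s_{q'}(x)|\le L\delta_{k+1}(x)$, and \eqref{E:induction} holds at level $k+1$.

Averaging \eqref{E:step} over $q$, we also obtain
\begin{equation}\label{E:telescope}
\bar\alpha_0=0,\qquad|\bar\alpha_{k+1}-\bar\alpha_k|\le C_12^k\delta_k .
\end{equation}

\emph{Step 2: the limit.} Let $x$ range over a closed ball in $\cC\setminus\cS$. For large $k$ the sets $U_k(x)$ lie in a slightly larger closed ball in $\cC\setminus\cS$, on which $F_A$ is bounded. The symbols $O(\cdot)$ below are uniform in $x$. We have $\delta_k=O(4^{-k})$. By \eqref{E:step} and \eqref{E:telescope}, $\bar\alpha_k$ converges uniformly to a form $\alpha$, and $\alpha_q(x)=\alpha(x)+O(2^{-k})$ for $q\in\cD_k(x)$.

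For $q\in\cD_k(x)$ let $\sigma_q(x)\in P_x$ be the parallel transport of $s_q(x)$ along the segment from $x_q$ to $x$. Triangles in $U_k(x)$ have $\ell(\partial T)=O(4^{-k})$, by \eqref{E:homotopy}. So \eqref{E:induction} and \eqref{E:step} give
\begin{equation}\label{E:cauchy}
|\sigma_q(x)-\sigma_{q'}(x)|=O(4^{-k})\qquad(q,q'\in\cD_k(x)\cup\cD_{k+1}(x)).
\end{equation}
Therefore the sections $\sigma^k=\sum_{q\in\cD_k}\phi_q\sigma_q$ of $\Hom(\R^N,E)$ converge uniformly to a section $\sigma$ of $P$. The value $\sigma(x)$ does not depend on the ball we chose, so $\sigma$ is defined on all of $\cC\setminus\cS$.

In the radial gauge centered at $x_q$ the connection form is $O(|x-x_q|)$. Hence $\nabla_A\sigma_q=\sigma_q\alpha_q+O(2^{-k})$. By \eqref{E:cauchy} and $\sum d\phi_q=0$, we have $\sum\sigma_q\,d\phi_q=O(2^{-k})$. It follows that $\nabla_A\sigma^k\to\sigma\alpha$ uniformly. Thus $\sigma$ is of class $C^1$, and the connection form in the gauge $\sigma$ is $\alpha$. By \eqref{E:telescope} and \eqref{E:delta}, $\alpha$ satisfies \eqref{E:riesz}.

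\emph{Step 3: smoothing.} If $F_A\equiv0$, then $\sigma$ is parallel, and so is smooth. Otherwise the right side of \eqref{E:riesz} has a positive lower bound $c$ on $\cC$. Mollify $\sigma$ with the help of a locally finite partition of unity on $\cC\setminus\cS$, and apply $\pr$. If the mollification is fine enough, we get a smooth section of $P$ whose connection form differs from $\alpha$ by at most $c$ everywhere. It satisfies \eqref{E:riesz} with twice the constant.
\end{proof}

\section{Bounds on the Solutions of a First Order Elliptic Inequality}\label{S:elliptic}

Write $I_1f=|x|^{1-n}*f$. For a measurable function $W\ge0$ on $\R^n$, let $[W]\in[0,\infty]$ be the least constant in the trace inequality
\begin{equation}\label{E:trace}
\int W\phi^2\le[W]\int|d\phi|^2\qquad(\phi\in C_c^\infty(\R^n)).
\end{equation}
In this section $\upsilon$ is any differential form, possibly of mixed degree, with values in a Euclidean space. We put
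\[
m(x,r)=\Big(\frac1{|B_r|}\int_{B_r(x)}|\upsilon|^2\Big)^{1/2}.
\]

\begin{theorem}\label{T:elliptic}
There is $\epsilon_*=\epsilon_*(n)>0$ with the following property. Let $\cS\subset\Omega$ have capacity zero. Let $\upsilon\in L^2(\Omega)$ be smooth off $\cS$ and satisfy
\begin{equation}\label{E:inequality}
|(d+d^*)\upsilon|\le a|\upsilon|+\Lambda(1+|\upsilon|)\qquad\text{on }\Omega\setminus\cS,
\end{equation}
where $\Lambda\ge0$ is a constant, $a\ge0$ and $[a^2]\le\epsilon_*^2$. Then for $B_R(x)\subset\Omega$ and $0<r\le R$,
\begin{equation}\label{E:growth}
m(x,r)\le Ce^{C\Lambda R}\,(R/r)^{1/2}\,\big(1+m(x,R)\big).
\end{equation}
If $a=0$, the factor $(R/r)^{1/2}$ may be omitted.
\end{theorem}

\begin{proof}
Let $g$ be the pointwise value of $(d+d^*)\upsilon$ off $\cS$. By \eqref{E:trace}, $a\in L^2_{\rm loc}(\R^n)$, so $g$ is integrable on $B=B_r(x)$. By Lemma \ref{L:capacity}(a), $(d+d^*)\upsilon=g$ as distributions on $B$.

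Let $\Gamma$ be the fundamental solution of $-\triangle=(d+d^*)^2$, and set $w=(d+d^*)(\Gamma*1_Bg)$. Then $\upsilon-w$ is harmonic in $B$, and $|w|\le CI_1(1_B|g|)$. We estimate the contribution of $a|\upsilon|$ by \eqref{E:dual}. For the other term we use Young's inequality in the form $\|I_1(1_Bf)\|_{L^2(B)}\le Cr\|f\|_{L^2(B)}$. This gives
\[
\bar w:=\Big(\frac1{|B|}\int_B|w|^2\Big)^{1/2}\le C\big([a^2]^{1/2}+\Lambda r\big)\big(1+m(x,r)\big).
\]
Since $|\upsilon-w|^2$ is subharmonic, its mean over $B_{r/2}(x)$ is at most its mean over $B$. Hence $m(x,r/2)\le m(x,r)+(1+2^{n/2})\bar w$, and so
\[
1+m(x,r/2)\le\big(1+C_2[a^2]^{1/2}\big)\,e^{C_2\Lambda r}\,\big(1+m(x,r)\big),
\]
with $C_2=C_2(n)$. Choose $\epsilon_*$ with $1+C_2\epsilon_*\le\sqrt2$, and iterate starting from $r=R$. This proves both assertions for the radii $2^{-j}R$. The intermediate radii cost a factor $2^{n/2}$.
\end{proof}

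\section{Application to Yang-Mills-Higgs}\label{S:application}

\begin{theorem}\label{T:main}
There is $\epsilon=\epsilon(n,G,V)>0$ with the following property. Let $\cS\subset\Omega$ be relatively closed and of capacity zero, and let $(A,\Phi)$ be a solution off $\cS$. Then $\cS$ is removable at $x_0\in\Omega$ if and only if there is a ball $B=B_R(x_0)\subset\Omega$ such that
\begin{enumerate}
\item[(a)] $F_A$ and $D_A\Phi$ are in $L^2(B)$;
\item[(b)] $\int|F_A|\phi^2\le\epsilon\int|d\phi|^2$ for all $\phi\in C_c^\infty(B)$;
\item[(c)] $A$ has no holonomy along $\cS$ in $B$.
\end{enumerate}
If $\Hd^{n-2}(\cS)=0$, then $\cS$ has capacity zero and \textup{(c)} always holds.
\end{theorem}

\begin{proof}
The last assertion follows from Appendix \ref{A:capacity} and Proposition \ref{P:holonomy}. If $\cS$ is removable at $x_0$, then on a small ball (a) is clear, (b) follows from Poincar\'e's inequality, and (c) follows from \eqref{E:homotopy}.

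Conversely, assume (a), (b) and (c). Let $\cC$ be an open cube centered at $x_0$ and inscribed in $B_{R/2}(x_0)$, and put $W=1_\cC|F_A|$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B_{R/2}(x_0)$ and $|d\chi|\le C/R$. For $\phi\in C_c^\infty(\R^n)$, (b) and Hardy's inequality give
\[
\int W\phi^2\le\epsilon\int|d(\chi\phi)|^2\le C\epsilon\int\Big(|d\phi|^2+\frac{\phi^2}{|x-x_0|^2}\Big)\le C\epsilon\int|d\phi|^2 .
\]
So $[W]\le C\epsilon$, and $\|F_A\|_{M_1(\cC)}\le C\epsilon$ by \eqref{E:M1}. For small $\epsilon$, Theorem \ref{T:gauge} provides a smooth gauge on $\cC\setminus\cS$ with $|A|\le CI_1W$. By Theorem \ref{T:MV}, $[(I_1W)^2]\le C\epsilon^2$.

In this gauge $\upsilon=(F_A,\Psi)$, with $\Psi=D_A\Phi$, is a form with values in $\mathfrak g\oplus V$. The Bianchi identity and \eqref{E:EL} give
\begin{equation}\label{E:system}
\begin{aligned}
D_AF_A&=0,&\qquad D_A^*F_A&=-J(\Phi,\Psi),\\
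D_A\Psi&=F_A\Phi,& D_A^*\Psi&=-\tfrac12Q_\Phi(\Phi).
\end{aligned}
\end{equation}
By Theorem \ref{T:higgs}, $\Phi$ is bounded on $\cC\setminus\cS$. Therefore
\begin{equation}\label{E:dirac}
|(d+d^*)\upsilon|\le C|A||\upsilon|+\Lambda(1+|\upsilon|),\qquad
\Lambda=C\sup_{\cC\setminus\cS}\big(|\Phi|+|Q_\Phi(\Phi)|\big).
\end{equation}
This is \eqref{E:inequality} with $a=CI_1W$, and $[a^2]\le\epsilon_*^2$ if $\epsilon$ is small.

Let $B_{4\rho}(x_0)$ be the ball inscribed in $\cC$. By Theorem \ref{T:elliptic}, $r^{1/2}m(x,r)$ is bounded for $x\in B_{2\rho}(x_0)$ and $r\le\rho$. Since
\[
I_1W(x)\le C\sum_{j\ge0}2^{-j}\rho\;m(x,2^{-j}\rho)+\rho^{1-n}\int W,
\]
the form $A$ is bounded on $B_{2\rho}(x_0)\setminus\cS$. On that set, \eqref{E:dirac} now gives \eqref{E:inequality} with $a=0$ and a larger $\Lambda$. The last assertion of Theorem \ref{T:elliptic} shows that $\upsilon$ is bounded on $B_\rho(x_0)\setminus\cS$. Theorem \ref{T:coulomb} completes the proof.
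\end{proof}

\begin{remark}
The bound on $\upsilon$ in $B_\rho(x_0)$ depends only on $n$, $G$, $V$, $R$, $\Lambda$ and $\|\upsilon\|_{L^2(B)}$. Condition \eqref{E:Q} was used only to bound $\Phi$, and is not needed if $\Phi$ is known to be bounded.
\end{remark}

\begin{remark}
If $\cS$ is removable at every point, then $P$, $A$ and $\Phi$ extend smoothly over $\Omega$. Indeed, the transition function between two of the local gauges satisfies $dg=gA'-Ag$ off $\cS$, where $A$ and $A'$ are smooth across $\cS$. By Lemma \ref{L:capacity}(a) this equation holds across $\cS$. So $g$ is locally Lipschitz, and then smooth.
\end{remark}

In the three corollaries below, $(A,\Phi)$ is a solution off $\cS$ and $\Hd^{n-2}(\cS)=0$. They hold with the same proofs whenever $\cS$ has capacity zero and $A$ has no holonomy along $\cS$, for instance in the situation of Proposition \ref{P:holonomy}.

\begin{corollary}\label{C:morrey}
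For $1<p\le n/2$ there is $\epsilon_p=\epsilon_p(n,G,V)>0$ such that, if $\upsilon\in L^2(\Omega)$ and $\|F_A\|_{M_p(\Omega)}\le\epsilon_p$, then $\cS$ is removable at every point.
\end{corollary}

\begin{proof}
Condition (b) follows from Theorem \ref{T:FP}.
\end{proof}

\begin{corollary}\label{C:four}
If $n=3$ or $4$ and $\upsilon\in L^2(\Omega)$, then $\cS$ is removable at every point.
\end{corollary}

\begin{proof}
The $M_{n/2}$ norm is the $L^{n/2}$ norm. Since $n/2\le2$, this norm of $F_A$ is small on small balls.
\end{proof}

A solution of finite energy is \emph{stationary} if, for all $X\in C_c^\infty(\Omega,\R^n)$,
\[
\int_\Omega\Big(e(A,\Phi)\operatorname{div}X-2\sum_{i,j}\partial_iX^j\Big(\sum_k\langle F_{ik},F_{jk}\rangle+\langle\Psi_i,\Psi_j\rangle\Big)\Big)=0 .
\]
Taking $X$ radial and using $Q\ge0$, one finds that $r^{4-n}\int_{B_r(x)}e(A,\Phi)$ is nondecreasing in $r$; see \cite{P} and \cite[Section 2]{SU}. The size of $\cS$ plays no part in that computation.

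\begin{corollary}\label{C:stationary}
Let $n\ge4$. There is $\epsilon'=\epsilon'(n,G,V)>0$ such that, if $(A,\Phi)$ is stationary, $B_R(x_0)\subset\Omega$ and
\begin{equation}\label{E:small}
R^{4-n}\int_{B_R(x_0)}e(A,\Phi)\le\epsilon',
\end{equation}
then $\cS$ is removable at every point of $B_{R/2}(x_0)$. For any stationary solution, the points where $\cS$ is not removable form a relatively closed set of $\Hd^{n-4}$ measure zero.
\end{corollary}

\begin{proof}
A ball of radius $r$ which meets $B_{R/2}(x_0)$ lies in a ball of radius $2r$ centered in $B_{R/2}(x_0)$. Use monotonicity if $r\le R/4$, and \eqref{E:small} directly otherwise. We get $\|F_A\|^2_{M_2(B_{R/2}(x_0))}\le4^{n-4}\epsilon'$, so Corollary \ref{C:morrey} applies. Since $e(A,\Phi)$ is integrable, the left side of \eqref{E:small} tends to zero with $R$ for $\Hd^{n-4}$-almost every $x_0$ \cite[Section 2.4.3]{EG}.
\end{proof}

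\begin{remark}\label{R:sharp}
No hypothesis of Theorem \ref{T:main} can be omitted, as the following standard examples show.

(1) Let $G=U(1)$, let $\cS=\{x_1=x_2=0\}$, and let $\vartheta$ be the angle about $\cS$. The flat connection $ic\,d\vartheta$, $c\notin\mathbb Z$, satisfies (a) and (b) and does not extend. So in the corollaries, $\Hd^{n-2}(\cS)=0$ cannot be replaced by $\Hd^{n-2}(\cS)<\infty$ alone.

(2) Let $G$ be trivial, $V=\R$ and $Q=0$. Let $\cS$ be any compact set of positive capacity with $\Hd^{n-1}(\cS)=0$. Its equilibrium potential $\Phi$ is a solution off $\cS$ which satisfies (a), (b) and (c), and has no harmonic extension to $\R^n$.

(3) Let $n\ge4$, $G=U(1)$, $x'=(x_1,x_2,x_3)$ and $A=ic|x'|^{-1}dx_4$. This is a Yang-Mills connection off $\{x'=0\}$ with unbounded curvature. It satisfies (c), and for small $c$ it satisfies (b), by Hardy's inequality.

(4) The radial extension to $\R^5\setminus\{0\}$ of a nonflat instanton on $S^4$ satisfies (a) and (c), and has unbounded curvature.
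\end{remark}

\section{Singular Solutions with Small Energy}\label{S:example}

We now show that both conclusions of Corollary \ref{C:stationary} fail without stationarity. Singular nonstationary harmonic maps were constructed by Hardt, Lin and Poon \cite{HLP}, using axial symmetry, and by Rivi\`ere \cite{Ri}. We use the analogous symmetry, together with an explicit subsolution.

\begin{theorem}\label{T:example}
Let $n\ge6$, $\Omega=B_1^4\times(-1,1)^{n-4}$ and $\cS=\{0\}\times(-1,1)^{n-4}$. For every $\eta>0$ there is a smooth Yang-Mills connection $A$ on the trivial $SU(2)$ bundle over $\Omega\setminus\cS$ such that $\int_\Omega|F_A|^2\le\eta$, and $|F_A|$ is unbounded near every point of $\cS$ outside a set of $\Hd^{n-4}$ measure at most $\eta$.
\end{theorem}

By taking products it is enough to treat $n=6$, and to obtain the bounds with $C\eta$ in place of $\eta$. Write $x=(y,z)\in\mathbb H\times\R^2$ and $r=|y|$. Put $g=y/r\in SU(2)$ and $\omega=g^{-1}dg$. For the usual ansatz $A=f(r,z)\,\omega$ we have $F_A=df\wedge\omega-f(1-f)\,\omega\wedge\omega$. Hence, for a constant $c>0$,
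\begin{equation}\label{E:reduced}
|F_A|^2=\frac{c}{r^2}\,\mathsf e(f),\qquad
\mathsf e(f)=|\nabla f|^2+\frac{U(f)}{r^2},\qquad U(f)=4f^2(1-f)^2 .
\end{equation}
The energy of $A$ is a constant multiple of
\[
\mathcal E(f)=\int_Y\mathsf e(f)\,r\,dr\,dz,\qquad Y=(0,1)\times(-1,1)^2 .
\]
In this section $\triangle=\partial_r^2+r^{-1}\partial_r+\partial_{z_1}^2+\partial_{z_2}^2$. The Euler--Lagrange equation of $\mathcal E$ is
\begin{equation}\label{E:scalar}
\cL f:=\triangle f-\frac4{r^2}f(1-f)(1-2f)=0 .
\end{equation}

This equation implies the full Yang-Mills equation. To see this, note that $A$ is invariant under $y\mapsto ay\bar b$, for unit quaternions $a$ and $b$, combined with conjugation by $b$. So is $D_A^*F_A$. By Schur's lemma for the stabilizer $a=b$, every invariant $\mathfrak{su}(2)$-valued one form is $h(r,z)\,\omega$ for some function $h$. Pairing $D_A^*F_A=h\omega$ with variations of $f$ shows that $h=0$ when $\cL f=0$.

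The subsolution is a tube of very small instantons lying over a narrow strip.

\begin{lemma}\label{L:subsolution}
Let $I\subset(-1,1)$ be an open interval, and let $0<\kappa<1$. There is a $C^2$ function $f_I\colon(0,1]\times[-1,1]^2\to[0,1)$ such that
\begin{enumerate}
\item[(i)] $\cL f_I\ge0$;
\item[(ii)] $f_I$ and its first and second derivatives vanish where $z_1\notin I$;
\item[(iii)] $f_I(r,z)\to1$ as $r\to0$, if $z_1\in I$;
\item[(iv)] $\int_0^1\mathsf e(f_I)\,r\,dr\le2$ for every $z$;
\item[(v)] the $C^2$ norm of $f_I$ on $\{r\ge\kappa\}$ is at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\cL f\ge0$ and the form $\mathsf e(f)\,r\,dr$ are invariant under translations in $z$ and dilations of $(r,z)$. So we may take $I=(-\pi/2,\pi/2)$ and work in the region $r\le R$, $|z_2|\le R$, for some fixed $R$. Let $\delta>0$ be small, depending on $R$ and $\kappa$. For $z_1\in I$ define
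\[
\lambda=\delta e^{4z_2}\cos^4z_1,\qquad\beta=\frac{16}{\cos^2z_1},\qquad\theta=\frac{\beta r^2}{1+\beta r^2},
\]
\[
w=\log\frac r\lambda-\frac14\log(1+\beta r^2),\qquad f=\frac{e^{-2w}}{1+e^{-2w}},
\]
and put $f=0$ for $z_1\notin I$. Since
\[
e^{-2w}=\delta^2e^{8z_2}\,r^{-2}\cos^7z_1\,(\cos^2z_1+16r^2)^{1/2},
\]
$f$ is $C^2$ for $r>0$ and satisfies (ii) and (iii). For small $\delta$ it satisfies (v). From $\theta/r^2=\beta(1-\theta)=\beta/(1+\beta r^2)$ we get
\begin{equation}\label{E:thetaf}
\theta f\le\theta e^{-2w}\le\lambda^2\beta=16\,\delta^2e^{8z_2}\cos^6z_1 .
\end{equation}

As a function of $w$, $f$ satisfies $f'=-2f(1-f)$ and $f''=4f(1-f)(1-2f)$. Therefore
\begin{equation}\label{E:Lf}
\cL f=2f(1-f)\big(-\triangle w+2(1-2f)X\big),\qquad X=|\nabla w|^2-r^{-2}.
\end{equation}
We have $r\theta_r=2\theta(1-\theta)$, $\theta_{z_1}=2\theta(1-\theta)\tan z_1$, and
\[
w_r=\frac{1-\theta/2}{r},\qquad w_{z_1}=\Big(4-\frac\theta2\Big)\tan z_1,\qquad w_{z_2}=-4 .
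\]
It follows that
\begin{gather*}
w_{rr}+\frac{w_r}r=-\beta(1-\theta)^2,\qquad
w_{z_1z_1}=\frac{4-\theta/2}{\cos^2z_1}-\theta(1-\theta)\tan^2z_1\le\frac\beta4,\\
X=\beta\Big(\frac{5\theta}4-\frac{\theta^2}4\Big)-\Big(4\theta-\frac{\theta^2}4\Big)\tan^2z_1 .
\end{gather*}
Since $\tan^2z_1\le\beta/16$, we have $\frac34\theta\beta\le X\le\frac54\theta\beta$. Hence
\[
-\triangle w+2(1-2f)X\ge\beta\Big((1-\theta)^2-\frac14+\frac32\theta-5\theta f\Big)\ge\beta\Big(\frac12-5\theta f\Big).
\]
By \eqref{E:thetaf} this is positive for small $\delta$, which proves (i).

Finally, $\mathsf e(f)=4f^2(1-f)^2(2r^{-2}+X)$. Because $rw_r\ge\frac12$, we have $-f_r\ge f(1-f)/r$, and so
\[
\int_0^R8f^2(1-f)^2\,\frac{dr}r\le8\int_0^1\tau(1-\tau)\,d\tau=\frac43 .
\]
By \eqref{E:thetaf}, $4f^2(1-f)^2X\le5\beta\theta f\le1280\,\delta^2e^{8R}$. So (iv) holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
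Choose disjoint open intervals $I_j\subset(-1,1)$, $j\ge1$, with dense union and total length at most $\eta$. Let $f_0=\sum_jf_{I_j}$, where we take $\kappa=2^{-j}$ for $I_j$. The series converges in $C^2$ on each set $\{r\ge\rho\}$, $\rho>0$, and at each point at most one term has a nonzero $2$-jet. Hence
\[
0\le f_0<1,\qquad\cL f_0\ge0,\qquad\mathcal E(f_0)\le4\eta,\qquad f_0(1,z)\le\tfrac12 .
\]

\emph{Step 1: a solution above $f_0$ with no more energy.} We use the standard variational form of the method of subsolutions. For $(r,z)\in Y$ and $\tau\in\R$ put
\[
\widetilde U(r,z,\tau)=U(f_0)+\int_{f_0}^\tau U'\big(\min\{1,\max\{s,f_0\}\}\big)\,ds,\qquad f_0=f_0(r,z).
\]
This function is $C^1$ and uniformly Lipschitz in $\tau$, and it equals $U(\tau)$ for $f_0\le\tau\le1$. Let $Y_\rho=Y\cap\{r>\rho\}$. By the direct method,
\[
\int_{Y_\rho}\big(|\nabla f|^2+r^{-2}\widetilde U(r,z,f)\big)\,r\,dr\,dz
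\]
has a minimizer $f_\rho$ in $f_0+W_0^{1,2}(Y_\rho)$. It satisfies $2r^2\triangle f_\rho=\widetilde U_\tau(r,z,f_\rho)$. Where $f_\rho<f_0$, the right side is $U'(f_0)\le2r^2\triangle f_0$. Where $f_\rho>1$, it is zero. Testing with $(f_0-f_\rho)_+$ and $(f_\rho-1)_+$ gives $f_0\le f_\rho\le1$. So $\cL f_\rho=0$, and comparison with $f_0$ shows that the energy of $f_\rho$ on $Y_\rho$ is at most $4\eta$.

By interior elliptic estimates, along a sequence $\rho\to0$ the $f_\rho$ converge smoothly on compact subsets of $Y$, and weakly in $W^{1,2}(Y_{1/2})$. The limit $f$ is a smooth solution of \eqref{E:scalar} with $f_0\le f\le1$ and $\mathcal E(f)\le4\eta$. Its trace on $\{r=1\}$ is that of $f_0$. Thus $A=f\omega$ is a Yang-Mills connection on $\Omega\setminus\cS$ with energy at most $C\eta$.

\emph{Step 2: the singular set.} Let $Z$ be the set of $z\in(-1,1)^2$ for which $f(r,z)\to1$ as $r\to0$. Since $f\ge f_0$, the set $Z$ contains every strip $I_j\times(-1,1)$, and so it is dense. For almost every $z\in Z$, the function $f(\cdot,z)$ passes from $1$ to a value at most $\frac12$. For such $z$,
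\[
\int_0^1\mathsf e(f)\,r\,dr\ge4\int_0^1f(1-f)|f_r|\,dr\ge4\int_{1/2}^1\tau(1-\tau)\,d\tau=\frac13 .
\]
Hence $Z$ has area at most $12\eta$.

Suppose that $|F_A|$ is bounded near $(0,z_0)$. By \eqref{E:reduced}, $|\nabla f|$ is bounded there, so $f$ extends continuously to $r=0$ near $z_0$. The extension equals $1$ on a dense set, and hence at $z_0$. Thus $z_0\in Z$.
\end{proof}

\appendix
\section{Morrey Spaces and the Trace Inequality}\label{A:morrey}

Let $W\ge0$ be measurable on $\R^n$, $n\ge3$. Testing \eqref{E:trace} with a bump function adapted to a ball gives
\begin{equation}\label{E:M1}
\|W\|_{M_1(\R^n)}\le C(n)\,[W].
\end{equation}
We quote two known results.

\begin{theorem}[Fefferman and Phong; see \cite{F,CF}]\label{T:FP}
If $1<p\le n/2$, then $[W]\le C(n,p)\|W\|_{M_p(\R^n)}$.
\end{theorem}

The case $p=2$ also appears in \cite[Appendix B]{SU}.

\begin{theorem}[Maz'ya and Verbitsky \cite{MV1}; see also {\cite[Section 4]{MV2}}]\label{T:MV}
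If $[W]<\infty$, then $[(I_1W)^2]<\infty$, and $[(I_1W)^2]\le C(n)[W]^2$.
\end{theorem}

The bound here is a formal consequence of the finiteness statement. If it failed, there would be $W_j$ with $[W_j]\le1$ and $[(I_1W_j)^2]\ge8^j$. Then $W=\sum_{j\ge1}2^{-j}W_j$ would have $[W]\le1$ and $[(I_1W)^2]=\infty$.

We also use a dual form of \eqref{E:trace}. If $\psi\in C_c^\infty(\R^n)$, then $\|dI_1\psi\|_{L^2}=c(n)\|\psi\|_{L^2}$ by Plancherel's theorem. Since $I_1\psi=O(|x|^{1-n})$, a cutoff argument allows it as a test function in \eqref{E:trace}. So $\|aI_1\psi\|_{L^2}\le C[a^2]^{1/2}\|\psi\|_{L^2}$ for any measurable $a\ge0$. By duality,
\begin{equation}\label{E:dual}
\|I_1(af)\|_{L^2(\R^n)}\le C(n)\,[a^2]^{1/2}\|f\|_{L^2(\R^n)}\qquad(f\ge0).
\end{equation}

\section{Sets of Capacity Zero}\label{A:capacity}

A relatively closed set $\cS\subset\Omega$ has \emph{capacity zero} if, for every compact $K\subset\cS$, there are $\phi_j\in C_c^\infty(\R^n)$ with $\phi_j\ge1$ near $K$ and $\int|d\phi_j|^2\to0$. This holds if $\Hd^{n-2}(\cS)<\infty$, and it implies $\Hd^s(\cS)=0$ for all $s>n-2$ \cite[Section 4.7.2]{EG}.

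Put $\eta_j=1-\min\{1,\max\{\phi_j,0\}\}$. These functions are Lipschitz. By Sobolev's inequality, after passing to a subsequence,
\begin{equation}\label{E:cutoff}
0\le\eta_j\le1,\qquad\eta_j=0\text{ near }K,\qquad\eta_j\to1\text{ a.e.},\qquad\|d\eta_j\|_{L^2}\to0 .
\end{equation}
When a test function $\phi$ is given, we take $K=\cS\cap\operatorname{supp}\phi$.

\begin{lemma}\label{L:capacity}
Let $\cS$ have capacity zero.
\begin{enumerate}
\item[(a)] Let $\mathsf D$ be a first order operator with constant coefficients, and let $u\in L^2_{\rm loc}(\Omega)$ and $g\in L^1_{\rm loc}(\Omega)$. If $\mathsf Du=g$ as distributions on $\Omega\setminus\cS$, then the same is true on $\Omega$.
\item[(b)] If $0\le v\in C^1(\Omega\setminus\cS)$ and $\int_{\Omega\setminus\cS}|dv|^2<\infty$, then $v\in W^{1,2}_{\rm loc}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test the equation against $\eta_j\phi$. The term containing $d\eta_j$ is at most a constant times $\|u\phi\|_{L^2}\|d\eta_j\|_{L^2}$, which tends to zero. The other terms converge by dominated convergence.

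For (b), apply (a) to $v_M=\min\{v,M\}$. This gives $v_M\in W^{1,2}_{\rm loc}(\Omega)$ with $|dv_M|\le|dv|$. Any ball $B\Subset\Omega$ contains a closed ball which misses $\cS$, and $v$ is bounded on that smaller ball. By Poincar\'e's inequality the $v_M$ are bounded in $W^{1,2}(B)$. Let $M\to\infty$.
\end{proof}

\section{Coulomb Gauges}\label{A:coulomb}

Once the connection form is bounded, a Coulomb gauge comes from the implicit function theorem, as in \cite[Appendix C]{SU}.

\begin{theorem}\label{T:coulomb}
Let $\cS$ have capacity zero, and let $(A,\Phi)$ be a solution off $\cS$. Suppose that $A$, $\Phi$ and $\upsilon$ are bounded in some smooth gauge on $B_\rho(x_0)\setminus\cS$. Then $\cS$ is removable at $x_0$.
\end{theorem}

\begin{proof}
Write $\upsilon=(F,\Psi)$. By \eqref{E:system}, off $\cS$ we have
\begin{equation}\label{E:first}
dA=F-A\wedge A,\qquad d\Phi=\Psi-A\Phi,\qquad(d+d^*)\upsilon=\mathcal R(A,\Phi,\upsilon),
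\end{equation}
where $\mathcal R$ is a smooth function which is affine in $A$. By Lemma \ref{L:capacity}(a), these equations hold as distributions on $B_\rho(x_0)$.

Let $p=4n$. On the unit ball, the map
\[
(u,A)\mapsto d^*\big(e^{-u}de^u+e^{-u}Ae^u\big)
\]
is smooth from $W_0^{1,p}\times L^p$ to $W^{-1,p}$, all spaces being $\mathfrak g$-valued. Its derivative in $u$ at $(0,0)$ is the isomorphism $d^*d$. So for every $A$ which is small in $L^p$, the map vanishes at $(u,A)$ for some $u$. A bounded form $A$ becomes small when a small ball is dilated to unit size. Hence on some ball $B$ about $x_0$ there is $g=e^u\in W^{1,p}(B,G)$ such that $A'=g^{-1}dg+g^{-1}Ag\in L^p$ satisfies $d^*A'=0$.

Let $\Phi'$ and $\upsilon'$ be the transforms of $\Phi$ and $\upsilon$ by $g$. They are bounded. Approximating $u$ in $W^{1,p}$ by smooth functions shows that $(A',\Phi',\upsilon')$ satisfies \eqref{E:first} as distributions. Together with $d^*A'=0$, this is an elliptic system $(d+d^*)\Xi=\mathcal P(\Xi)$ for $\Xi=(A',\Phi',\upsilon')$, where $\mathcal P$ is smooth and $\mathcal P(\Xi)\in L^{2n}$. So $\Xi\in W^{1,2n}_{\rm loc}\subset C^{1/2}_{\rm loc}$, and repeated use of the Schauder estimates shows that $\Xi$ is smooth in $B$. Finally, $dg=gA'-Ag$ shows that $g$ is smooth on $B\setminus\cS$.
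\end{proof}

\end{document}
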